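\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bH}{\mathbb H^2}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\bL}{\mathbb L^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W_2}
\newcommand{\st}{\leq^{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
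\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Submodular MFGs with common noise: a short proof]{A short proof of existence and approximation of strong solutions to submodular mean field games with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dianetti showed that the strong equilibria of a multidimensional submodular mean field game with common noise form a nonempty complete lattice, as do the solutions of the associated McKean--Vlasov forward-backward system, and that the extremal ones are limits of best reply iteration and of fictitious play. We give a short self-contained proof. For separable Hamiltonians, one inequality yields both the existence and the monotonicity of best replies, on the given probability space. For nonseparable Hamiltonians, the hypotheses reduce the control problem to a pointwise minimization. One limit argument then covers both algorithms. We also restore a volatility term that is missing from the original adjoint equation, and show by an example that it is needed.
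\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs) were introduced in \cite{HMC,LL} to describe symmetric games with many players. If all players are exposed to a common noise, an equilibrium is a random flow of measures, and it is called \emph{strong} if it is adapted to that noise. Compactness arguments generally give only weak equilibria, and the usual way to show that these are strong is to prove uniqueness \cite{CDL}. Dianetti \cite{D} showed that submodular games have strong equilibria in any dimension, even when they have several. The purpose of this paper is to prove his results with fewer tools.

\subsection*{The results}
Given a flow $\mu$ adapted to the common noise $B$, a player chooses a control $\alpha$ to minimize
\begin{equation}\label{eq:J}
J(\alpha,\mu)=\E\Big[\int_0^T h(t,X_t,\mu_t,\alpha_t)\,dt+g(X_T,\mu_T)\Big],
\end{equation}
where
\begin{equation}\label{eq:SDE}
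dX_t=b(t,X_t,\mu_t,\alpha_t)\,dt+\sigma(t,X_t)\,dW_t+\sigma^\circ(t,X_t)\,dB_t,\qquad X_0=\xi .
\end{equation}
At equilibrium, $\mu_t$ is the conditional law of the optimal state. The maximum principle turns this condition into a McKean--Vlasov forward-backward stochastic differential equation (MKV FBSDE). Theorems 2.18--2.20 of \cite{D} assert that the equilibria and the solutions of the MKV FBSDE form nonempty complete lattices, and that two learning procedures converge to the extremal elements. They are contained in Theorems \ref{thm:lattice} and \ref{thm:approx} below.

As in \cite{D}, the lattice structure comes from Tarski's theorem. The work lies in constructing an increasing best reply map and in passing to the limit. We simplify this work in three places.
\begin{enumerate}
\item \emph{Separable Hamiltonians.} In \cite{D}, an optimal control is found in a weak formulation by the compactification method \cite{HL}. It is then brought back to the original space by a Yamada--Watanabe theorem for FBSDEs in a random environment. We use neither step. The inequality that makes best replies monotone also shows that errors add up under maxima of trajectories. Hence, if $X^n$ is $2^{-n}$-optimal, then $\limsup_n X^n$ is optimal.
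\item \emph{Nonseparable Hamiltonians.} Here \cite{D} also adapts a comparison theorem of Chen and Luo for coupled FBSDEs. But the hypotheses make the costs bounded below and concave in each state coordinate. So the costs do not depend on the state, and the optimal control is explicit.
\item \emph{Approximation.} Best reply iteration and fictitious play are cases of one averaging scheme. Its limit is identified by the basic estimate for backward equations and Vitali's theorem.
\end{enumerate}
Beyond measure theory and weak compactness in Hilbert space, we use only It\^o calculus, Lipschitz SDEs and BSDEs, and Tarski's theorem. No result of \cite{D} is used.

One correction to the statement is necessary. The Hamiltonian printed in \cite{D} omits the volatilities, and we use the standard one, which includes them. The two FBSDEs have the same solutions when $\sigma,\sigma^\circ$ do not depend on $x$, and also in the whole nonseparable case. There we prove the theorems as printed. In the remaining case the printed theorems are false (Subsection \ref{sec:counter}), and we prove them for the standard Hamiltonian, with no additional restriction on the coefficients. Statement numbers and comments refer to the arXiv version of \cite{D}, which we have not compared with the journal version.

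\subsection*{Related literature}
\subsubsection*{Submodular games and MFGs}
Order methods for games go back to Topkis \cite{Top}, whose comparison of minimizers we use in Subsection \ref{sec:N}. For diffusive MFGs they were developed by Dianetti, Ferrari, Fischer and Nendel \cite{DFFN1,DFFN2}. The closest work is \cite{D}, which contains the only earlier proof of these theorems that we know. From it we take the setting and the idea of applying Tarski's theorem to state processes rather than to measures. The pasting of controls and the inequality \eqref{eq:key} are also from \cite{D} and, in dimension one, from \cite{DFFN1}. Recent related work concerns optimal stopping \cite{CDD} and the selection of equilibria \cite{DJS}.

\subsubsection*{Existence of best replies}
The abstract framework of \cite{DFFN2} assumes that minimizers exist. That supermodularity and order semicontinuity produce optimizers on a complete lattice is known from Milgrom and Roberts \cite{MR}. We claim no novelty for this principle. Our point is that it applies to the trajectories of \eqref{eq:SDE} and replaces the weak formulation.

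\subsubsection*{Approximation}
Fictitious play for MFGs is due to Cardaliaguet and Hadikhanloo \cite{CH}. The averaging scheme below is Mann's iteration \cite{Mann}. Its monotonicity follows by the kind of induction used in \cite{DFFN1,D}.

\subsection*{Outline of the paper}
Section \ref{sec:main} gives the assumptions and the statements. Section \ref{sec:reply} constructs the best reply map, and Section \ref{sec:proofs} proves the theorems. Section \ref{sec:examples} discusses two examples. The classical necessary condition for optimality is proved in Appendix \ref{app}.

\subsection*{General notation}
Inequalities, $\wedge$ and $\vee$ are coordinatewise, and ``increasing'' means order preserving. A dot denotes the Euclidean product of vectors or matrices. We write $\cW$ for the $2$-Wasserstein distance, both on $\R^d$ and on $C([0,T];\R^d)$ with the supremum norm. For $\nu\in\mathcal P_2(\R^d)$ we put $\|\nu\|_2=\cW(\nu,\delta_0)$. The stochastic order $\nu\st\bar\nu$ means that $\int\varphi\,d\nu\le\int\varphi\,d\bar\nu$ for all bounded increasing Borel $\varphi$. The constant $C$ may vary between occurrences.

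\section{Problem formulation and main results}\label{sec:main}

\subsection{The game and the MKV FBSDE}
Let $W$ and $B$ be Brownian motions of arbitrary dimensions and let $\xi\in L^2(\P;\R^d)$, all three independent. We abbreviate $\beta=(W,B)$ and $\Sigma=(\sigma,\sigma^\circ)$. Let $\mathbb F=(\mathcal F_t)$ and $\mathbb G=(\mathcal G_t)$ be the usual augmentations of the filtrations of $(\xi,\beta)$ and $(\xi,B)$. Nothing changes if $\mathbb G$ is generated by $B$ alone.

Put $\pi=\delta_0+dt+\delta_T$. The spaces $\bL$ and $\bH$ consist of the $\mathbb F$-progressive processes in $L^2(\P\otimes dt)$ and $L^2(\P\otimes\pi)$, respectively. The space $\bS$ consists of the continuous adapted processes with $\|X\|_{\bS}^2=\E\sup_t|X_t|^2<\infty$. Let $\cM$ be the set of $\mathbb G$-progressive flows $\mu$ in $\mathcal P_2(\R^d)$ with $\E\int\|\mu_t\|_2^2\,d\pi<\infty$. Equalities and inequalities in $\bH$ and $\cM$ are meant $\P\otimes\pi$-a.e.

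For $M\in\bH$, let $p(M)\in\cM$ be a progressive version of the conditional law of $M_t$ given $\mathcal G_t$, or equivalently given $\mathcal G_T$. The joint conditional law of $(M_t,\bar M_t)$ is a coupling, so
\begin{equation}\label{eq:p}
M\le\bar M\ \Longrightarrow\ p(M)\st p(\bar M),\qquad
\cW^2\big(p(M)_t,p(\bar M)_t\big)\le\E\big[|M_t-\bar M_t|^2\,\big|\,\mathcal G_T\big].
\end{equation}

Let $A\subset\R^k$ be a product of closed intervals, and let $\cA$ be the set of $A$-valued processes in $\bL$. The coefficients $b,\Sigma,h,g$ are deterministic and measurable. We denote the solution of \eqref{eq:SDE} by $X^{\alpha,\mu}$, and call it an \emph{optimal trajectory} for $\mu$ if $\alpha$ minimizes $J(\cdot,\mu)$ over $\cA$.

\begin{definition}
A flow $\mu\in\cM$ is a \emph{strong equilibrium} if $\mu=p(X)$ for some optimal trajectory $X$ for $\mu$.
\end{definition}

The Hamiltonian is
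\[
H(t,x,\nu,y,z,a)=b(t,x,\nu,a)\cdot y+\Sigma(t,x)\cdot z+h(t,x,\nu,a).
\]
Its minimizer over $a\in A$ does not depend on $z$ and is denoted by $\hat\alpha(t,x,\nu,y)$. Let $\hat b$ and $\hat h$ be $b$ and $D_xH$ evaluated at $a=\hat\alpha$. For $\mu\in\cM$, consider the FBSDE
\begin{equation}\label{eq:FBSDE}
\begin{aligned}
dX_t&=\hat b(t,X_t,\mu_t,Y_t)\,dt+\Sigma(t,X_t)\,d\beta_t,& X_0&=\xi,\\
dY_t&=-\hat h(t,X_t,\mu_t,Y_t,Z_t)\,dt+Z_t\,d\beta_t,& Y_T&=D_xg(X_T,\mu_T),
\end{aligned}
\end{equation}
with unknown $(X,Y,Z)\in\bS\times\bS\times\bL$. Here $Z$ stands for the pair $(Z,Z^\circ)$ of \cite{D}. A \emph{solution of the MKV FBSDE} is a solution of \eqref{eq:FBSDE} with $\mu=p(X)$. Such solutions are ordered by their forward components.

\subsection{Regularity and submodularity}

\begin{assumption}\label{as:reg}
There are $K,\kappa,\lambda>0$ such that the following hold for all values of the arguments.
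\begin{enumerate}
\item[(i)] $b=b_1(t,x,\nu)+b_2(t)a$, the functions $b_1,\Sigma$ are $C^1$ in $x$, and
\[
|b_2|+|D_xb_1|+|D_x\Sigma|\le K,\qquad |b_1|+|\Sigma|\le K(1+|x|).
\]
\item[(ii)] $h$ is $C^1$ in $(x,a)$, and its gradient is $K$-Lipschitz in $(x,a)$ and bounded by $K(1+|x|+\|\nu\|_2+|a|)$. The same holds for $g$, without the variable $a$. Moreover,
\[
\kappa(|a|^2-1)\le h\le K(1+|x|^2+\|\nu\|_2^2+|a|^2),\qquad -\kappa\le g\le K(1+|x|^2+\|\nu\|_2^2).
\]
\item[(iii)] $h(t,x,\nu,\bar a)\ge h(t,x,\nu,a)+D_ah(t,x,\nu,a)\cdot(\bar a-a)+\lambda|\bar a-a|^2$.
\item[(iv)] Either $A$ is compact, or the upper bounds on $h$ and $g$ hold without the term $\|\nu\|_2^2$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:uniq}
For each $\mu\in\cM$, the system \eqref{eq:FBSDE} has at most one solution.
\end{assumption}

A function $\phi(u,v)$ of two ordered variables is \emph{submodular} in $u$ if
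\[
\phi(u\wedge\bar u,v)+\phi(u\vee\bar u,v)\le\phi(u,v)+\phi(\bar u,v).
\]
It has \emph{decreasing differences} in $u$ and $v$ if $\phi(\bar u,v)-\phi(u,v)$ is decreasing in $v$ whenever $u\le\bar u$. Measures are ordered by $\st$.

\begin{assumption}\label{as:sub}
The $i$th row of $\Sigma$ depends only on $(t,x^i)$, and one of the following holds. The order conditions are required for almost every $t$.
\begin{enumerate}
\item[(S)] \emph{Separable case.} We have $k=d$,
\[
b^i=b_1^i(t,x^i)+b_2^i(t)a^i,\qquad h=f(t,x,\nu)+\sum_{i=1}^d l^i(t,x^i,a^i).
\]
The functions $f(t,\cdot,\cdot)$ and $g$ are submodular in $x$ and have decreasing differences in $x$ and $\nu$.
\item[(N)] \emph{Nonseparable case.} We have $b=b_0(t,\nu)+\bar b_1(t)x+b_2(t)a$, where $b_0$ is increasing in $\nu$ and the matrices $\bar b_1,b_2$ have nonnegative entries. The function $h$ is submodular in $a$ and has decreasing differences in $a$ and $(x,\nu)$. The gradients $D_xh$ and $D_xg$ are decreasing in $(x,\nu,a)$.
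\end{enumerate}
\end{assumption}

Assumptions \ref{as:reg}--\ref{as:sub} are in force from now on. The next one is needed only for approximation.

\begin{assumption}\label{as:cont}
For each $t$, the functions $b_1,h,D_xh,g,D_xg$ are continuous in $(x,\nu,a)$.
\end{assumption}

\subsection{The best reply map and a priori bounds}

\begin{proposition}\label{prop:reply}
For each $\mu\in\cM$ there is a unique optimal control, and \eqref{eq:FBSDE} has a unique solution. Its forward component is the optimal trajectory, which we denote by $\Gamma(\mu)$. If $\mu\st\bar\mu$, then $\Gamma(\mu)\le\Gamma(\bar\mu)$.
\end{proposition}

By \eqref{eq:p}, the map $R=\Gamma\circ p:\bH\to\bH$ is then increasing.

\begin{lemma}\label{lem:bounds}
The processes $\underline\Gamma=\essinf_{M\in\bH}R(M)$ and $\overline\Gamma=\esssup_{M\in\bH}R(M)$ have versions in $\bS$.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{thm:lattice}
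The solutions of the MKV FBSDE form a nonempty complete lattice. So do the strong equilibria, ordered by $\st$, and $(X,Y,Z)\mapsto p(X)$ is an order isomorphism between the two.
\end{theorem}

Write $(\underline X,\underline Y,\underline Z)$ for the minimal solution. Choose weights $\theta_n\in(0,1]$, $n\ge1$, with $\sum_n\theta_n=\infty$. Given $X^0$, set $\mu^0=p(X^0)$. For $n\ge1$, let $(X^n,Y^n,Z^n)$ solve \eqref{eq:FBSDE} with the flow $\mu^{n-1}$, so that
\begin{equation}\label{eq:scheme}
X^n=\Gamma(\mu^{n-1}),\qquad\text{and set}\qquad \mu^n=(1-\theta_n)\mu^{n-1}+\theta_n\,p(X^n).
\end{equation}
The choice $\theta_n=1$ is best reply iteration. The choice $\theta_n=1/(n+1)$ is fictitious play, indexed from $0$. For $X\in\bS$, let $\boldsymbol p(X)$ be the conditional law of the whole path given $\mathcal G_T$. Define the random measures $\boldsymbol\mu^n$ on path space by the same recursion as $\mu^n$, with $\boldsymbol p$ in place of $p$.

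\begin{theorem}\label{thm:approx}
Suppose that Assumption \ref{as:cont} also holds, and let $X^0=\underline\Gamma$.
\begin{enumerate}
\item The sequences $(X^n)$ and $(\mu^n)$ are increasing, $X^n\to\underline X$ $\P\otimes\pi$-a.e., and
\[
\|X^n-\underline X\|_{\bS}+\|Y^n-\underline Y\|_{\bS}+\|Z^n-\underline Z\|_{\bL}\to0 .
\]
\item $\cW(\boldsymbol\mu^n,\boldsymbol p(\underline X))\to0$ almost surely and in $L^2(\P)$.
\end{enumerate}
If $X^0=\overline\Gamma$, the sequences are decreasing and converge in the same senses to the maximal solution.
\end{theorem}

\begin{remark}
Apart from the correction of the Hamiltonian, our hypotheses are implied by those of \cite{D}. Assumption \ref{as:reg} corresponds to Assumptions 2.2 and 2.14 there, and (S) and (N) to Assumptions 2.7 and 2.8. Assumption \ref{as:uniq} is Assumption 2.4 there, required only on the given probability space. Assumption \ref{as:cont} is Assumption 2.16 there, together with the continuity of $b_1$ from Assumption 2.2. We read a few misprints as the proofs in \cite{D} do: the bound on $b_1$ is a bound on $|b_1|$, condition (3b) of Assumption 2.8 means decreasing differences, and $\|\nu\|_2$ includes the square root.
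\end{remark}

\section{Proofs of Proposition \ref{prop:reply} and Lemma \ref{lem:bounds}}\label{sec:reply}

\subsection{Preliminaries}
We use the following standard results.

\emph{Lattices.} Every family of measurable functions on a finite measure space has an essential supremum. If the family is directed upwards, this is the limit of an increasing sequence of its members \cite[Proposition VI-1-1]{Nev}. In particular, order intervals of $\bH$ are complete lattices. Tarski's theorem \cite{Tar} says that the fixed points of an increasing self-map $F$ of a complete lattice form a nonempty complete lattice, whose least element is $\inf\{u:F(u)\le u\}$.

\emph{Lipschitz equations} \cite[Chapters 3 and 4]{Zh}. With $C$ independent of $\mu$,
\begin{equation}\label{eq:est}
\|X^{\alpha,\mu}\|_{\bS}\le C(1+\|\alpha\|_{\bL}),\qquad \|X^{\alpha,\mu}-X^{\alpha',\mu}\|_{\bS}\le C\|\alpha-\alpha'\|_{\bL}.
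\end{equation}
Let $\zeta\in L^2(\mathcal F_T)$, and let $F(t,y,z)$ be progressive and $L$-Lipschitz in $(y,z)$, with $F(\cdot,0,0)\in\bL$. Then $dY=-F(t,Y,Z)\,dt+Z\,d\beta$, $Y_T=\zeta$, has a unique solution in $\bS\times\bL$. For a second such pair $(\zeta',F')$,
\begin{equation}\label{eq:BSDE}
\|Y'-Y\|_{\bS}+\|Z'-Z\|_{\bL}\le C_{L,T}\big(\|\zeta'-\zeta\|_{L^2}+\|(F'-F)(\cdot,Y,Z)\|_{\bL}\big).
\end{equation}

\emph{Tanaka's formula} \cite[Chapter VI, Section 1]{RY}. A real continuous semimartingale $S$ with $S_0=0$ satisfies
\[
S_t^+=\int_0^t\one_{\{S>0\}}\,dS+\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\one_{\{0\le S<\eps\}}\,d\langle S\rangle .
\]
Let $\Delta=X^{\alpha,\mu}-X^{\bar\alpha,\bar\mu}$. The $i$th row of $\Sigma$ is a Lipschitz function of $x^i$ alone, so $d\langle\Delta^i\rangle\le C|\Delta^i|^2dt$. The limit above therefore vanishes for $S=\Delta^i$, and
\begin{equation}\label{eq:tanaka}
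d(\Delta^i_t)^+=\one_{\{\Delta^i_t>0\}}\,d\Delta^i_t .
\end{equation}

The next lemma is classical, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:smp}
\textup{(a)} The function $\hat\alpha$ is well defined, measurable, uniformly Lipschitz in $y$, and bounded by $C(1+|x|+\|\nu\|_2+|y|)$. Under Assumption \ref{as:cont}, it is continuous in $(x,\nu,y)$.

\textup{(b)} If $\alpha$ is optimal for $\mu$, then \eqref{eq:FBSDE} has a solution with $X=X^{\alpha,\mu}$ and $\alpha=\hat\alpha(\cdot,X,\mu,Y)$.
\end{lemma}

By (b) and Assumption \ref{as:uniq}, there is at most one optimal control. So Proposition \ref{prop:reply} reduces to two claims: an optimal control exists, and the optimal trajectory increases with $\mu$. We need one fact about monotone limits.

\begin{lemma}\label{lem:limit}
Let $(X^n)\subset\bS$ be a monotone sequence with $X^n_0=\xi$ and $dX^n=u^n\,dt+\Sigma(t,X^n)\,d\beta$, where $(u^n)$ is bounded in $\bL$. Then $X^n$ converges a.e.\ and in $\bH$ to some $X\in\bS$. Moreover, $X_0=\xi$ and $dX=u\,dt+\Sigma(t,X)\,d\beta$ for any weak cluster point $u$ of $(u^n)$.
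\end{lemma}

\begin{proof}
By Gronwall's lemma, $(X^n)$ is bounded in $\bH$. Being monotone, it converges a.e.\ and in $\bH$ to some $X$. Hence $\Sigma(\cdot,X^n)\to\Sigma(\cdot,X)$ in $\bL$. The linear map $(u,v)\mapsto\int_0^\cdot u\,dt+\int_0^\cdot v\,d\beta$ is bounded from $\bL\times\bL$ to $\bH$, and so is weakly continuous. Passing to the limit along a weakly convergent subsequence of $(u^n)$ gives $X=\xi+\int_0^\cdot u\,dt+\int_0^\cdot\Sigma(t,X)\,d\beta$. The right side belongs to $\bS$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reply} in case (S)}
Here the state $X^\alpha$ does not depend on $\mu$. By Assumption \ref{as:reg}(ii),
\begin{equation}\label{eq:coerc}
\kappa\|\alpha\|_{\bL}^2-\kappa(T+1)\le J(\alpha,\mu)<\infty .
\end{equation}
Call a process $X$ \emph{$\eps$-optimal for $\mu$} if $X=X^\alpha$ for some $\alpha\in\cA$ with $J(\alpha,\mu)\le\inf_{\cA} J(\cdot,\mu)+\eps$.

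\begin{lemma}\label{lem:eps}
\textup{(a)} Let $\mu\st\bar\mu$. If $X$ is $\eps$-optimal for $\mu$ and $\bar X$ is $\bar\eps$-optimal for $\bar\mu$, then $X\wedge\bar X$ is $(\eps+\bar\eps)$-optimal for $\mu$, and $X\vee\bar X$ is $(\eps+\bar\eps)$-optimal for $\bar\mu$.

\textup{(b)} If $(X^n)$ is monotone, $X^n$ is $\eps_n$-optimal for $\mu$, and $\eps_n\to\eps<\infty$, then $\lim_nX^n$ is $\eps$-optimal for $\mu$.
\end{lemma}

\begin{proof}
(a) Let $\alpha,\bar\alpha$ be the corresponding controls. Define $\alpha^\wedge,\alpha^\vee\in\cA$ by
\[
(\alpha^{\wedge,i}_t,\alpha^{\vee,i}_t)=
\begin{cases}(\alpha^i_t,\bar\alpha^i_t)&\text{if }X^i_t\le\bar X^i_t,\\ (\bar\alpha^i_t,\alpha^i_t)&\text{if }X^i_t>\bar X^i_t.\end{cases}
\]
We have $X\wedge\bar X=X-(X-\bar X)^+$ and $X\vee\bar X=\bar X+(X-\bar X)^+$. The $i$th state equation involves only $(x^i,a^i)$, so \eqref{eq:tanaka} gives $X\wedge\bar X=X^{\alpha^\wedge}$ and $X\vee\bar X=X^{\alpha^\vee}$.

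For each $(\omega,t)$ and $i$, the two pairs $(X^i_t,\alpha^i_t)$ and $(\bar X^i_t,\bar\alpha^i_t)$ have either been kept or exchanged. The sum of their costs $l^i$ is thus unchanged. For $\phi=f(t,\cdot,\cdot)$ or $\phi=g$, and $\nu\st\bar\nu$, condition (S) gives
\[
\phi(x\vee\bar x,\bar\nu)-\phi(\bar x,\bar\nu)\le\phi(x,\bar\nu)-\phi(x\wedge\bar x,\bar\nu)\le\phi(x,\nu)-\phi(x\wedge\bar x,\nu).
\]
Adding and integrating, we obtain
\begin{equation}\label{eq:key}
J(\alpha^\wedge,\mu)+J(\alpha^\vee,\bar\mu)\le J(\alpha,\mu)+J(\bar\alpha,\bar\mu).
\end{equation}
Subtract $\inf J(\cdot,\mu)+\inf J(\cdot,\bar\mu)$ from both sides. The left side becomes a sum of two nonnegative errors, and the right side is at most $\eps+\bar\eps$.

(b) The corresponding controls $\alpha^n$ are bounded in $\bL$ by \eqref{eq:coerc}. Along a subsequence they converge weakly to some $\alpha$, which lies in the closed convex set $\cA$. By \eqref{eq:est} and Lemma \ref{lem:limit}, $X^n$ converges in $\bH$ to some $X$. The drifts then converge weakly to $b_1(\cdot,X)+b_2\alpha$, so $X=X^\alpha$. Convexity in $a$ and the bound on $D_xh$ give
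\begin{align*}
h(t,X^n_t,\mu_t,\alpha^n_t)\ge{}& h(t,X_t,\mu_t,\alpha_t)+D_ah(t,X_t,\mu_t,\alpha_t)\cdot(\alpha^n_t-\alpha_t)\\
&-C\big(1+|X_t|+|X^n_t|+\|\mu_t\|_2+|\alpha^n_t|\big)|X^n_t-X_t|.
\end{align*}
The integrals of the last two terms tend to zero, by weak convergence and by the Cauchy--Schwarz inequality, respectively. Since $\pi$ charges $T$, the bound on $D_xg$ likewise gives $\E g(X^n_T,\mu_T)\to\E g(X_T,\mu_T)$. Hence $J(\alpha,\mu)\le\liminf_nJ(\alpha^n,\mu)\le\inf J(\cdot,\mu)+\eps$.
\end{proof}

\emph{Existence.} Let $X^n$ be $2^{-n}$-optimal for $\mu$. By (a) with $\bar\mu=\mu$, the process $X^n\vee\dots\vee X^m$ is $2^{1-n}$-optimal for every $m\ge n$. By (b), so is $U^n=\sup_{m\ge n}X^m$. The sequence $(U^n)$ decreases, and by (b) again its limit is optimal.

\emph{Monotonicity.} If $\mu\st\bar\mu$, then (a) with $\eps=\bar\eps=0$ shows that $\Gamma(\mu)\wedge\Gamma(\bar\mu)$ is optimal for $\mu$. It therefore equals $\Gamma(\mu)$. \qed

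\subsection{Proof of Proposition \ref{prop:reply} in case (N)}\label{sec:N}
For almost every $t$, the function $x^i\mapsto h(t,x,\nu,a)$ has a decreasing derivative, so it is concave on $\R$. It is also bounded below, so it is constant. The same applies to $g$. Thus \emph{$h$ and $g$ do not depend on $x$}, and
\[
\alpha^\mu_t=\hat\alpha(t,0,\mu_t,0)
\]
is optimal, since it minimizes the running cost pointwise. It belongs to $\cA$ by Lemma \ref{lem:smp}(a). Note also that every solution of \eqref{eq:FBSDE} has $Y=0$ and $Z=0$, whether or not $H$ contains the term $\Sigma\cdot z$. Monotonicity follows from two observations.

First, \emph{$\hat\alpha$ is increasing in $(x,\nu,-y)$}, for almost every $t$. Let $x\le\bar x$, $\nu\st\bar\nu$ and $y\ge\bar y$. Let $a$ minimize $\varphi(a')=y\cdot b_2(t)a'+h(t,x,\nu,a')$, and define $\bar a,\bar\varphi$ in the same way from $(\bar x,\bar\nu,\bar y)$. By submodularity, decreasing differences and $b_2\ge0$,
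\[
0\le\bar\varphi(a\vee\bar a)-\bar\varphi(\bar a)\le\bar\varphi(a)-\bar\varphi(a\wedge\bar a)\le\varphi(a)-\varphi(a\wedge\bar a).
\]
So $a\wedge\bar a$ minimizes $\varphi$ and equals $a$.

Second, \emph{$X^{\alpha,\mu}$ is increasing in $(\alpha,\mu)$}. Let $\alpha\le\bar\alpha$, $\mu\st\bar\mu$ and $\Delta=X^{\alpha,\mu}-X^{\bar\alpha,\bar\mu}$. The drift of $\Delta^i$ is at most $(\bar b_1\Delta)^i\le C\sum_j(\Delta^j)^+$. By \eqref{eq:tanaka}, the function $m(t)=\sum_i\E(\Delta^i_t)^+$ satisfies $m(t)\le C\int_0^tm(s)\,ds$. Hence $m=0$. \qed

\subsection{Proof of Lemma \ref{lem:bounds}}\label{sec:bounds}
The optimal controls $\alpha^\mu$ are bounded in $\bL$ uniformly in $\mu$. This is clear if $A$ is compact. Otherwise, compare with a constant control $a_0\in A$. Assumption \ref{as:reg}(ii), (iv) and \eqref{eq:est} give
\[
\kappa\|\alpha^\mu\|_{\bL}^2-\kappa(T+1)\le J(\alpha^\mu,\mu)\le J(a_0,\mu)\le C .
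\]
By \eqref{eq:est}, the drifts of the processes $R(M)$ are then bounded in $\bL$ as well. These processes form a family directed upwards, because $R(M\vee\bar M)\ge R(M)\vee R(\bar M)$. So $\overline\Gamma$ is the limit of an increasing sequence of them, and Lemma \ref{lem:limit} gives $\overline\Gamma\in\bS$. The argument for $\underline\Gamma$ is symmetric. \qed

\section{Proofs of Theorems \ref{thm:lattice} and \ref{thm:approx}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lattice}}
The increasing map $R$ sends $\bH$ into the complete lattice $[\underline\Gamma,\overline\Gamma]$. By Tarski's theorem, its fixed points form a nonempty complete lattice. By Proposition \ref{prop:reply}, the map $(X,Y,Z)\mapsto X$ is a bijection from the solutions of the MKV FBSDE onto these fixed points.

The equilibria are the fixed points of $p\circ\Gamma$. The maps $p$ and $\Gamma$ are increasing, and they restrict to mutually inverse bijections between the fixed points of $\Gamma\circ p$ and those of $p\circ\Gamma$. The two ordered sets are therefore isomorphic. \qed

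\subsection{Proof of Theorem \ref{thm:approx}}
We treat $X^0=\underline\Gamma$. For the other case, reverse all order relations.

\smallskip\noindent\emph{Step 1: monotonicity.} We claim that
\[
\mu^n\st p(X^n),\qquad X^n\le X^{n+1},\qquad X^n\le\underline X\qquad(n\ge0).
\]
For $n=0$ this follows from the definitions of $\mu^0$ and $\underline\Gamma$. If it holds for $n$, then $\mu^n\st p(X^{n+1})$, and taking the mixture in \eqref{eq:scheme} gives $\mu^n\st\mu^{n+1}\st p(X^{n+1})$. Applying $\Gamma$ to the first inequality gives $X^{n+1}\le X^{n+2}$. Applying it to $\mu^n\st p(\underline X)$ gives $X^{n+1}\le\underline X$. This proves the claim. Hence $X^n$ increases to some $X\le\underline X$, a.e.\ and in $\bH$. Put $\mu=p(X)$.

With $\theta_0=1$, we have
\[
\mu^n=\sum_{j=0}^nw_{n,j}\,p(X^j),\qquad w_{n,j}=\theta_j\prod_{i=j+1}^n(1-\theta_i).
\]
The weights sum to one, and $w_{n,j}\to0$ for each $j$ because $\sum_n\theta_n=\infty$. So $\sum_jw_{n,j}c_j\to0$ for every real sequence $c_j\to0$. By the convexity of $\cW^2$ under mixtures and by \eqref{eq:p},
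\begin{equation}\label{eq:mu}
\E\int\cW^2(\mu^n_t,\mu_t)\,d\pi(t)\le\sum_{j=0}^nw_{n,j}\|X^j-X\|_{\bH}^2\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the limit is the minimal solution.} Under either (S) or (N), $D_xb_1$ does not depend on $\nu$. So Lemma \ref{lem:smp}(a) and Assumption \ref{as:cont} show that, for fixed $t$, the functions $\hat b,\hat h,\Sigma,D_xg$ are continuous in their other variables. They are bounded by $C(1+|x|+\|\nu\|_2+|y|+|z|)$, and $\hat h$ is uniformly Lipschitz in $(y,z)$. Consequently, \emph{if their arguments converge in mean square, so do their values}. Indeed, the values converge in measure and have uniformly integrable squares, so Vitali's theorem applies.

Let $(Y,Z)$ solve the backward equation in \eqref{eq:FBSDE}, with $X$ and $\mu$ regarded as given. By \eqref{eq:BSDE},
\begin{align*}
\|Y^n-Y\|_{\bS}+\|Z^n-Z\|_{\bL}\le{}& C\,\|D_xg(X^n_T,\mu^{n-1}_T)-D_xg(X_T,\mu_T)\|_{L^2}\\
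&+C\,\|\hat h(\cdot,X^n,\mu^{n-1},Y,Z)-\hat h(\cdot,X,\mu,Y,Z)\|_{\bL}.
\end{align*}
The right side tends to zero, by \eqref{eq:mu} and the convergence of $X^n$ in $\bH$. It follows that $\hat b(\cdot,X^n,\mu^{n-1},Y^n)\to\hat b(\cdot,X,\mu,Y)$ and $\Sigma(\cdot,X^n)\to\Sigma(\cdot,X)$ in $\bL$. By Doob's inequality,
\[
X^n\to\xi+\int_0^\cdot\hat b(t,X_t,\mu_t,Y_t)\,dt+\int_0^\cdot\Sigma(t,X_t)\,d\beta_t\qquad\text{in }\bS ,
\]
so this limit is a version of $X$. Thus $(X,Y,Z)$ solves the MKV FBSDE. Since $X\le\underline X$, it is the minimal solution. This proves (1).

\smallskip\noindent\emph{Step 3: laws on path space.} The $X^j$ are continuous, including $X^0$ by Lemma \ref{lem:bounds}. So the inequalities $X^j_t\le X^{j+1}_t\le\underline X_t$ hold almost surely for all $t$. The integrable random variables
\[
c_j=\E\Big[\sup_t|X^j_t-\underline X_t|^2\,\Big|\,\mathcal G_T\Big]
\]
therefore decrease. By Step 2 they tend to zero in $L^1$, and hence almost surely. As in \eqref{eq:mu}, $\cW^2(\boldsymbol\mu^n,\boldsymbol p(\underline X))\le\sum_jw_{n,j}c_j$. The right side tends to zero almost surely and in $L^1$, which proves (2). \qed

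\begin{remark}[Equilibria without Assumption \ref{as:uniq}]
In case (S), our construction of an optimal control did not use uniqueness. Minimal and maximal strong equilibria therefore exist without Assumption \ref{as:uniq}, by the extremal selection used in \cite{DFFN2}. Indeed, by Lemma \ref{lem:eps}, the optimal trajectories for $\mu$ are closed under $\wedge$ and monotone limits. So there is a least one, $\Gamma_-(\mu)$, and Lemma \ref{lem:eps}(a) shows that $\Gamma_-$ is increasing. Subsection \ref{sec:bounds} and Tarski's theorem give a least fixed point $X_-$ of $R_-=\Gamma_-\circ p$, and $p(X_-)$ is an equilibrium. If $X$ is optimal for $p(X)$, then $R_-(X)\le X$. So $R_-$ maps the interval $[\essinf_MR_-(M),X]$ into itself and has a fixed point there, whence $X_-\le X$. The maximal equilibrium is obtained symmetrically.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The volatility term cannot be omitted}\label{sec:counter}
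In dimension one, take
\[
A=\R,\quad \xi=1,\quad b=a,\quad \sigma=x,\quad \sigma^\circ=0,\quad h=a^2/2,\quad g=x^2/2,
\]
and put $\mathcal E_t=\exp(W_t-t/2)$. It\^o's formula gives $J(\alpha,\mu)=\frac12+\frac12\E\int_0^T(\alpha_t+X_t)^2dt$. So the optimal trajectory is $e^{-t}\mathcal E_t$ for every $\mu$, and this process is both $\underline\Gamma$ and $\overline\Gamma$.

With the Hamiltonian $b\cdot y+h$ of \cite{D}, the FBSDE says that $dX=-Y\,dt+X\,dW$ and that $Y$ is a martingale with $Y_T=X_T$. Conditioning gives $Y_t=X_t-(T-t)Y_t$. Hence, on any stochastic basis, the unique solution has
\[
X_t=\frac{1+T-t}{1+T}\,\mathcal E_t>e^{-t}\mathcal E_t\qquad(0<t\le T).
\]
All the hypotheses of \cite{D} hold, with Assumption 2.7 there. Yet the first iterate from $\overline\Gamma$ lies strictly above $\overline\Gamma$, and fictitious play converges to a flow that is not an equilibrium. This contradicts Lemma 2.5 and Theorems 2.18(2b) and 2.20(2) of \cite{D} as printed. We make no claim about the printed FBSDE in case (S) when $\Sigma$ depends on $x$.

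\subsection{Nonseparable costs that are unbounded below}
Subsection \ref{sec:N} relies on the lower bounds for $h$ and $g$. These are hypotheses of the theorems of \cite{D}, but they fail in the last example of that paper. For compact $A$, the results on the FBSDE survive without them, by a monotonicity argument in the spirit of \cite{AH}.

Assume (N), let $A$ be compact, and drop the two lower bounds. Use the Hamiltonian $b\cdot y+h$ of \cite{D}, also in Assumption \ref{as:uniq}. Let $\Phi_{s,t}$ solve $\partial_s\Phi_{s,t}=\bar b_1(s)\Phi_{s,t}$ with $\Phi_{t,t}=I$. Its entries are nonnegative for $s\ge t$. Given $(\alpha,\mu)$, put $X=X^{\alpha,\mu}$ and
\[
Y_t=\E\Big[\Phi_{T,t}^\top D_xg(X_T,\mu_T)+\int_t^T\Phi_{s,t}^\top D_xh(s,X_s,\mu_s,\alpha_s)\,ds\,\Big|\,\mathcal F_t\Big].
\]
This is the solution of the linear adjoint equation. So the solutions of the FBSDE correspond to the fixed points of $\Psi_\mu(\alpha)=\hat\alpha(\cdot,X,\mu,Y)$ on the complete lattice $\cA$.

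The two observations of Subsection \ref{sec:N} did not use the lower bounds. By the second, $X$ increases with $(\alpha,\mu)$, so $Y$ decreases by (N). By the first, $\Psi_\mu(\alpha)$ increases with $(\alpha,\mu)$. Tarski's theorem gives the fixed point $\alpha^\mu=\inf\{\alpha:\Psi_\mu(\alpha)\le\alpha\}$, and this formula shows that it increases with $\mu$. With $\Gamma(\mu)=X^{\alpha^\mu,\mu}$, Subsection \ref{sec:bounds} and Section \ref{sec:proofs} then prove all the assertions of Theorems \ref{thm:lattice} and \ref{thm:approx} about the MKV FBSDE.

\appendix
\section{Proof of Lemma \ref{lem:smp}}\label{app}

Both arguments are standard; see \cite[Vol.~I, Lemma 3.3]{CD} for (a) and \cite{Ben} for the convex perturbation in (b).

(a) By Assumption \ref{as:reg}(iii), $\varphi(a)=y\cdot b_2(t)a+h(t,x,\nu,a)$ has a unique minimizer $\hat\alpha$ on $A$. It is measurable in the parameters, because $\varphi$ is measurable in them and continuous in $a$. For every $a\in A$,
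\[
\lambda|a-\hat\alpha|^2\le\varphi(a)-\varphi(\hat\alpha)\le D\varphi(a)\cdot(a-\hat\alpha).
\]
Taking a fixed $a\in A$ gives the growth bound. Now write the first inequality for two values $y,y'$, each time with $a$ the other minimizer. Adding gives $2\lambda|\hat\alpha-\hat\alpha'|\le K|y-y'|$. Finally, along a convergent sequence of parameters $(x,\nu,y)$ the minimizers are bounded. Under Assumption \ref{as:cont}, each cluster point minimizes the limit function, which proves continuity.

(b) Let $X=X^{\alpha,\mu}$. Unless indicated otherwise, coefficients are evaluated at $(t,X_t,\mu_t,\alpha_t)$. Let $(Y,Z)$ solve the linear BSDE
\[
dY_t=-D_xH(t,X_t,\mu_t,Y_t,Z_t,\alpha_t)\,dt+Z_t\,d\beta_t,\qquad Y_T=D_xg(X_T,\mu_T).
\]
By (a), $\alpha'=\hat\alpha(\cdot,X,\mu,Y)$ belongs to $\cA$. We must show that $\alpha'=\alpha$.

For $\eps\in(0,1)$ put $\alpha^\eps=\alpha+\eps(\alpha'-\alpha)$ and $\Delta=X^{\alpha^\eps,\mu}-X$. Then $\|\Delta\|_{\bS}=O(\eps)$ by \eqref{eq:est}. A superscript $\eps$ on a coefficient indicates evaluation at $(X+\Delta,\alpha^\eps)$, with $\mu,Y,Z$ unchanged. Since $D_xg$ is Lipschitz, $\E[g^\eps-g]=\E[Y_T\cdot\Delta_T]+O(\eps^2)$. It\^o's formula gives
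\[
\E[Y_T\cdot\Delta_T]=\E\int_0^T\big(Y\cdot(b^\eps-b)+Z\cdot(\Sigma^\eps-\Sigma)-D_xH\cdot\Delta\big)\,dt .
\]
Therefore
\[
0\le J(\alpha^\eps,\mu)-J(\alpha,\mu)=\E\int_0^T\big(H^\eps-H-D_xH\cdot\Delta\big)\,dt+O(\eps^2).
\]
By Taylor's formula, the integrand differs from $\eps D_aH\cdot(\alpha'-\alpha)$ by at most
\[
C\big(|\Delta|^2+\eps^2|\alpha'-\alpha|^2\big)+C\rho^\eps(|Y|+|Z|)|\Delta|,
\]
where
\[
\rho^\eps=\int_0^1\big|D_x(b_1,\Sigma)(t,X+r\Delta,\mu)-D_x(b_1,\Sigma)(t,X,\mu)\big|\,dr .
\]
The process $\rho^\eps$ is uniformly bounded and tends to zero in measure. So $\|\rho^\eps(|Y|+|Z|)\|_{\bL}\to0$, and by the Cauchy--Schwarz inequality the integral of the remainder is $o(\eps)$. Dividing by $\eps$ and letting $\eps\to0$ yields $\E\int_0^TD_aH\cdot(\alpha'-\alpha)\,dt\ge0$.

On the other hand, $\alpha'$ minimizes $H$ pointwise, so Assumption \ref{as:reg}(iii) gives $D_aH\cdot(\alpha'-\alpha)\le-\lambda|\alpha'-\alpha|^2$. Hence $\alpha'=\alpha$. \qed

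\end{document}
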